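\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sg}{\sqrt{\mathsf{g}}}

\title{A BV-BFV structure for Nambu--Goto theory with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinoli and Schiavina proved that the Batalin--Vilkovisky data of the Polyakov string induce Batalin--Fradkin--Vilkovisky data on a non-null boundary, and that those of the Nambu--Goto string do not. We show that this failure depends on the choice of Darboux coordinates. For worldvolumes of any dimension, and any pseudo-Riemannian target of larger dimension, an invertible local canonical transformation turns Nambu--Goto theory into a BV-BFV theory. No field is added and no configuration is removed. The boundary theory is the standard one, which for strings is Polyakov's. We also show that, for strings and higher branes, the transformation has to act on the embedding field, that it cannot be Poincar\'e covariant, and that null boundaries cannot be allowed.
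\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Geodesics, strings and membranes extremise the volume induced by a map $X\colon M\to N$ into a pseudo-Riemannian manifold. We call this variational problem Nambu--Goto theory, whatever the dimension $p+1$ of $M$. For $p=0$ it is Jacobi's form of mechanics. For $p=1$ it has the same immersed solutions as Polyakov theory, in which the worldsheet carries an independent conformal structure.

Both models are invariant under diffeomorphisms of $M$, and can be written in the Batalin--Vilkovisky (BV) formalism \cite{BV}. When $M$ has a boundary, the quantisation scheme of Cattaneo, Mnev and Reshetikhin \cite{CMR1,CMR2} needs more: the bulk theory must project onto a Batalin--Fradkin--Vilkovisky (BFV) theory on $\partial M$. A BV theory with this property is called $1$-extendable.

Martinoli and Schiavina \cite{MS} proved that the Polyakov string with non-null boundary is $1$-extendable, and that the Nambu--Goto string is not. They concluded that Nambu--Goto theory is a poor starting point for quantisation with boundary. They left open whether some other procedure could produce a BV-BFV pair, and suggested trying to add boundary terms to the BV symplectic form.

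We prove that this can be done, in every dimension and for every target of dimension greater than $p+1$. We then prove that the boundary term can be absorbed by a change of fields which, like its inverse, is a differential operator of finite order. In the new fields the BV form is the canonical one, and the induction procedure of \cite{MS} goes through unchanged. The construction is global on the space of fields and involves no expansion around a solution.

The mechanism is the following. The momentum of a Nambu--Goto configuration satisfies the canonical constraints identically, so it cannot fill out the BFV phase space. However, the normal derivatives of the Euler--Lagrange expression along $\partial M$ provide infinitely many free variables that vanish on solutions. We use finitely many of them as the missing momenta, and the corresponding derivatives of the antifields as the missing ghost momenta.

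\subsection*{Literature overview}
The closest positive result is due to Cattaneo and Schiavina \cite{CS1}. For the free particle in Euclidean space they cured the singularity of Jacobi theory by redefining its symmetries. Theorem \ref{thm:nogo}(a) shows that, for $p\geq1$, no such redefinition produces a local boundary theory. In \cite{CS2} the same authors pointed out that boundary data are not invariant under local BV diffeomorphisms, and that a boundary term in the BV form can sometimes be absorbed by one. Theorem \ref{thm:darboux} does this for a large class of terms.

Castela Sim\~ao, Cattaneo and Schiavina \cite{CSCS} proved that Jacobi theory is equivalent to one-dimensional gravity in the lax sense, and that lax equivalences need not preserve $1$-extendability. The extendable theory there has an extra field. For Palatini--Cartan gravity, Canepa and Cattaneo \cite{CC} reach an extendable theory by integrating fields out. Here the two theories are isomorphic.

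The BFV action of the $p$-brane is due to Henneaux \cite{Hen}, and the ghost-corrected determinant in which we write it goes back to Fujikawa and Kubo \cite{FK}. We verify its master equation only to fix signs. The map \eqref{e:pi0} is modelled on the projection found in \cite{MS} for Polyakov theory. Homotopies of $Q$-maps and Moser's flow argument \cite{Mos} are standard tools.

\subsection*{Summary of results}
Let $(\F_{NG},\Omega,S,Q)$ be BV Nambu--Goto theory with non-null boundary (Definition \ref{def:NG}). Its space of fields is an open subset of
\[
\T=T^*[-1]\big(C^\infty(M,N)\times\mathfrak X[1](M)\big),
\]
and $\Omega$ is the canonical form. Let $(\F^\partial,\delta\alpha^\partial,S^\partial,Q^\partial)$ be the BFV theory of the Hamiltonian and momentum constraints (Definition \ref{def:BFV}).

\begin{theorem}\label{thm:main}
Let $M$ be a compact manifold with boundary, of dimension $p+1\geq1$, and let $(N,G)$ be a pseudo-Riemannian manifold with $\dim N>p+1$.
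\begin{enumerate}
\item[(a)] There are a boundary one-form $\gamma$, a boundary functional $B$ which vanishes when the ghosts do, and a local surjective $Q$-submersion $\pi\colon\F_{NG}\to\F^\partial$ such that
\begin{equation}\label{e:main}
\iota_Q(\Omega+\delta\gamma)=\delta(S+B)+\pi^*\alpha^\partial .
\end{equation}
The map $\pi$ sends every classical solution to its Cauchy data.
\item[(b)] There is a local isomorphism $\Phi$ of $\F_{NG}$ onto an open subset $\F'\subset\T$, which changes the fields only in a prescribed collar of $\partial M$, such that $\Phi^*\Omega=\Omega+\delta\gamma$.
\end{enumerate}
Consequently $\big(\F',\Omega,\Phi_*(S+B),\Phi_*Q\big)$ is $1$-extendable, with boundary theory $\F^\partial$.
\end{theorem}

Part (a) is proved in Section \ref{s:analysis} and part (b) in Section \ref{s:darboux}. Theorem \ref{thm:nogo} marks the limits of the result. For $p\geq1$ one cannot leave $X$ untouched, whatever one does with the ghosts. In flat space $\pi$ cannot commute with the isometries of the target. The hypothesis $\dim N>p+1$ is necessary. Finally, the non-null condition cannot be dropped, either here or for the Polyakov string, even if all local boundary terms and all local BFV theories are allowed.

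\section{Background}
\subsection{Local BV and BFV theories}
Write $\Sigma=\partial M\neq\emptyset$ and fix a collar $[0,1)\times\Sigma$, with coordinates $x^0=x$ and $y^i$. Indices $a,b$ run from $0$ to $p$, and $i,j$ from $1$ to $p$. Thus $\int_M\partial_af^a=-\int_\Sigma f^0$.

A \emph{local function} depends smoothly on the point and on a finite jet of the fields of degree $0$, and polynomially on a finite jet of the other fields. Local forms, vector fields and maps are built from local functions, and a \emph{local isomorphism} has a local inverse. A \emph{boundary form} is the integral over $\Sigma$ of a local form; it may contain normal derivatives. The \emph{body} of a space of fields is the locus where all fields of nonzero degree vanish. A map is a \emph{submersion} if its differential at each point of the body has a continuous right inverse in every degree (see also Remark \ref{r:kernel}). It is \emph{surjective} if it is so on bodies.

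Parity is ghost number plus form degree. So, for a vector field $Q$ of odd degree, $\iota_Q$ is even, and $L_Q=\iota_Q\delta-\delta\iota_Q$ anticommutes with $\delta$. We use the definitions of \cite{CMR1,MS}.

\begin{definition}
A \emph{relaxed BV theory} $(\F,\Omega,S,Q)$ consists of a weak symplectic form of degree $-1$, a function of degree $0$ and a cohomological vector field on $\F$. An \emph{exact BFV theory} consists of a weak symplectic form $\Omega^\partial=\delta\alpha^\partial$ of degree $0$, a function $S^\partial$ of degree $1$ and a cohomological vector field $Q^\partial$, with $\iota_{Q^\partial}\Omega^\partial=\delta S^\partial$.

The BV theory is \emph{$1$-extendable} if there is a surjective submersion $\pi$ onto an exact BFV theory, which is a $Q$-map (that is, $Q\pi^*=\pi^*Q^\partial$) and satisfies
\[
\iota_Q\Omega=\delta S+\pi^*\alpha^\partial .
\]
\end{definition}

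A BFV theory is \emph{local} if its fields form an open set of sections of a graded bundle of finite rank over $\Sigma$, and all its data are local.

\subsection{The Nambu--Goto action}
Fix a sign $\varsigma$. For $X\colon M\to N$ put $g=X^*G$, $\mathsf g=|\det g|$ and $q=g|_\Sigma$. Let $F_{NG}$ be the open set of maps with $\varsigma\det g>0$ on $M$ and $\det q\neq0$ on $\Sigma$; we assume it is nonempty. For $p=0$ we set $\det q=1$. The action $S^{\rm cl}=\int_M\sg$ has variation
\[
\delta S^{\rm cl}=\int_M\langle E,\delta X\rangle-\int_\Sigma\langle P,\delta X\rangle,
\]
where
\begin{equation}\label{e:E}
E^\sharp=-\sg\,(g^{ab}\nabla_a\partial_bX)^\perp,\qquad P^\sharp=\sg\,g^{0a}\partial_aX .
\end{equation}
Here $\sharp$ raises an index with $G$ (and $\flat$ lowers it), $\nabla$ is the Levi-Civita connection of $G$, and $\perp$ is the projection orthogonal to the image of $dX$. The pair $(X|_\Sigma,P)$ is the \emph{Cauchy data} of $X$.

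On $\Sigma$ we have $g^{00}=\det q/\det g\neq0$. Put $\lambda=(\sg\,g^{00})^{-1}$ and $\lambda^i=-g^{0i}/g^{00}$. Then
\begin{gather}
\partial_0X=\lambda P^\sharp+\lambda^i\partial_iX,\qquad \lambda P^2=\sg,\label{e:ADM}\\
\langle P,\partial_iX\rangle=0,\qquad P^2=\varsigma\det q .\label{e:constraints}
\end{gather}

\begin{definition}\label{def:NG}
\emph{BV Nambu--Goto theory} has fields $(X,\zeta,X^\dag,\zeta^\dag)$, of degrees $(0,1,-1,-2)$, in $\F_{NG}=T^*[-1](F_{NG}\times\mathfrak X[1](M))$. Its data are
\begin{gather*}
\Omega=\delta\Theta,\qquad \Theta=\int_M\langle X^\dag,\delta X\rangle+\zeta^\dag_a\,\delta\zeta^a,\\
S=S^{\rm cl}+\int_M\langle X^\dag,\zeta^a\partial_aX\rangle+\zeta_a^\dag\,\zeta^b\partial_b\zeta^a ,
\end{gather*}
and the cohomological vector field $Q$ for which $\check\alpha:=\iota_Q\Omega-\delta S$ is a boundary form.
\end{definition}

We have $QX=\zeta^a\partial_aX$, $Q\zeta^a=\zeta^b\partial_b\zeta^a$ and $QX^\dag=E+\partial_a(\zeta^aX^\dag)$. Since $S=S^{\rm cl}+\iota_Q\Theta$, integration by parts gives, as in \cite[Section 6]{MS},
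\begin{equation}\label{e:alphacheck}
\check\alpha=L_Q\Theta-\delta S^{\rm cl}
=\int_\Sigma\langle P+X^\dag\zeta^0,\delta X\rangle-\zeta^\dag_a\zeta^0\,\delta\zeta^a .
\end{equation}

\section{Nambu--Goto Theory --- Boundary Data}
In this section we show that Nambu--Goto theory has a natural map to the standard BFV theory, which has all the required properties except that it is not a surjective submersion.

\begin{definition}\label{def:BFV}
Let $\mathcal B\subset C^\infty(\Sigma,N)$ be the open set of boundary values of maps in $F_{NG}$, and let
\[
\F^\partial=T^*\big(\mathcal B\times\mathrm{Dens}^{-1}[1](\Sigma)\times\mathfrak X[1](\Sigma)\big).
\]
The base fields are $(Y,\sigma,\xi)$, with $\sigma$ a density of weight $-1$. Their momenta $(J,\sigma^\dag,\xi^\dag)$ have degrees $(0,-1,-1)$. Put
\[
\alpha^\partial=\int_\Sigma\langle J,\delta Y\rangle+\sigma^\dag\delta\sigma+\xi^\dag_i\,\delta\xi^i,\qquad
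\tilde q_{ij}=G(\partial_iY,\partial_jY)+\partial_i\sigma\,\xi^\dag_j+\partial_j\sigma\,\xi^\dag_i ,
\]
and $S^\partial=S_\parallel+S_\perp$, where
\[
S_\parallel=\int_\Sigma\langle J,L_\xi Y\rangle+\sigma^\dag L_\xi\sigma+\xi^\dag_i\,\xi^j\partial_j\xi^i,\qquad
S_\perp=\frac12\int_\Sigma\sigma\big(J^2-\varsigma\det\tilde q\big).
\]
Let $Q^\partial=Q_\parallel+Q_\perp$ be the corresponding Hamiltonian vector field.
\end{definition}

\begin{remark}
The matrix $\tilde q$ is a tensor up to multiples of $\sigma$. Since $\sigma^2=0$, the functional $S_\perp$ is well defined and diffeomorphism invariant.

For $p=1$ this is, up to signs and normalisations, the BFV theory of the Polyakov string, restricted to $Y\in\mathcal B$. It contains the term $-\varsigma\,\sigma\partial_1\sigma\,\xi^\dag$. That term is missing from the formula displayed in \cite[Section 5]{MS}, but the master equation requires it, because two Hamiltonian constraints bracket to a momentum constraint.
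\end{remark}

\begin{theorem}\label{thm:pi0}
Definition \ref{def:BFV} gives an exact BFV theory. The formulas
\begin{equation}\label{e:pi0}
\begin{aligned}
Y&=X|_\Sigma, & \sigma&=\lambda\zeta^0, & \xi^i&=\zeta^i+\lambda^i\zeta^0,\\
J&=P+X^\dag\zeta^0,\quad & \sigma^\dag&=-\lambda^{-1}(\zeta^\dag_0-\lambda^i\zeta^\dag_i)\zeta^0,\quad & \xi^\dag_i&=-\zeta^\dag_i\zeta^0
\end{aligned}
\end{equation}
define a $Q$-map $\pi_0\colon\F_{NG}\to\F^\partial$ with $\pi_0^*\alpha^\partial=\check\alpha$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:pi0}}
We first check the master equation, and then the properties of $\pi_0$.

\begin{proof}[Proof. Part 1]
Let $K^{ij}$ be $-\varsigma$ times the cofactor matrix of $\tilde q$, and put
\[
\Delta^j=\sigma K^{ij}\partial_i\sigma,\qquad
\mathcal H_i=\langle J,\partial_iY\rangle-\sigma^\dag\partial_i\sigma-\partial_i(\sigma^\dag\sigma).
\]
Varying $S_\parallel$, we find that $Q_\parallel$ acts as $L_\xi$ on $Y,J,\sigma,\sigma^\dag$, while
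\[
Q_\parallel\xi^i=\xi^j\partial_j\xi^i,\qquad Q_\parallel\xi^\dag_i=L_\xi\xi^\dag_i+\mathcal H_i .
\]
Varying $S_\perp$, we find $Q_\perp\sigma=Q_\perp\xi^\dag=0$ and
\begin{align*}
Q_\perp Y&=\sigma J^\sharp,\qquad Q_\perp\xi^i=\Delta^i,\qquad
Q_\perp\sigma^\dag=\tfrac12(J^2-\varsigma\det\tilde q)+\partial_i(\sigma K^{ij}\xi^\dag_j),\\
Q_\perp J_\mu&=\partial_i(\sigma K^{ij}G_{\mu\nu}\partial_jY^\nu)
-\tfrac12\sigma\big(\partial_\mu G^{\nu\rho}J_\nu J_\rho+K^{ij}\partial_\mu G_{\nu\rho}\,\partial_iY^\nu\partial_jY^\rho\big).
\end{align*}

Now $Q_\parallel S_\parallel=0$, because $Q_\parallel$ is the cotangent lift of a Chevalley--Eilenberg differential. By diffeomorphism invariance, only $\mathcal H_i$ contributes to $Q_\parallel S_\perp$. Using $\sigma^2=0$ and $K^{ij}\partial_i\sigma\,\partial_j\sigma=0$, we get
\begin{align*}
Q_\perp S_\parallel=Q_\parallel S_\perp&=\int_\Sigma\Delta^j\mathcal H_j=\int_\Sigma\Delta^j\langle J,\partial_jY\rangle,\\
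Q_\perp S_\perp&=2\int_\Sigma Q_\perp J_\mu\,Q_\perp Y^\mu=-2\int_\Sigma\Delta^j\langle J,\partial_jY\rangle .
\end{align*}
Hence $Q^\partial S^\partial=0$, and $Q^\partial$ is cohomological.
\end{proof}

\begin{proof}[Proof. Part 2]
In this part the boundary fields stand for their pullbacks \eqref{e:pi0}. Each of $\sigma$, $\sigma^\dag$, $\xi^\dag$ and $J-P$ is a multiple of $\zeta^0$, so the product of any two vanishes. Substitution in $\alpha^\partial$ gives \eqref{e:alphacheck}, that is, $\pi_0^*\alpha^\partial=\check\alpha$.

We check that $\pi_0$ intertwines $Q$ and $Q^\partial$ on the base fields. By \eqref{e:ADM}, $QY=L_\xi Y+\sigma P^\sharp$, as required. In a chart of $N$, write
\[
Q\sigma=L_\xi\sigma+A,\qquad Q\xi^i=\xi^j\partial_j\xi^i+A^i,\qquad QP^\sharp=L_\xi P^\sharp+C .
\]
The equation $Q^2Y=0$ reads
\begin{equation}\label{e:Q2}
AP^\sharp+A^i\partial_iY=\sigma C .
\end{equation}
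Applying $\sigma(Q-L_\xi)$ to the two identities \eqref{e:constraints} gives
\[
\sigma\,G(C,\partial_jY)=-\sigma\partial_j\sigma\,P^2,\qquad \sigma\langle P,C\rangle=0 .
\]
Pairing \eqref{e:Q2} with $P$ and with $\partial_jY$ therefore yields $A=0$ and $A^iq_{ij}=-\varsigma\det q\;\sigma\partial_j\sigma$. The latter says that $A^i=\Delta^i$.

For the momenta, \eqref{e:alphacheck} and \eqref{e:ADM} give
\[
L_Q\check\alpha=\delta(QS^{\rm cl})=-\delta\int_\Sigma\zeta^0\sg=-\delta\int_\Sigma\sigma P^2 .
\]
The previous paragraph gives $\iota_Q\check\alpha=\pi_0^*S_\parallel+\int_\Sigma\sigma P^2$, and \eqref{e:constraints} gives $\pi_0^*S_\perp=0$. So
\[
\iota_Q\pi_0^*\Omega^\partial=L_Q\check\alpha+\delta\iota_Q\check\alpha=\delta\pi_0^*S^\partial=\pi_0^*\iota_{Q^\partial}\Omega^\partial .
\]
Let $\mathsf d=Q\pi_0^*-\pi_0^*Q^\partial$. Since $\mathsf d$ vanishes on the base fields, the last equation reduces to
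\[
\int_\Sigma\langle\mathsf dJ,\delta Y\rangle+\mathsf d\sigma^\dag\,\delta\sigma+\mathsf d\xi_i^\dag\,\delta\xi^i=0 .
\]
Varying $\zeta$ alone changes $(\sigma,\xi)$ arbitrarily, so $\mathsf d\sigma^\dag=\mathsf d\xi^\dag=0$. Varying $X$ then gives $\mathsf dJ=0$.
\end{proof}

\section{Nambu--Goto Theory --- BV-BFV Analysis}\label{s:analysis}
The differential of $\pi_0$ along the body misses $\sigma^\dag$, $\xi^\dag$ and the directions transverse to the constraints \eqref{e:constraints}. We now deform $\pi_0$ through $Q$-maps until it reaches all of them.

\subsection{Proof of Theorem \ref{thm:main}(a)}
The proof has three parts. We construct the deformation, compute its effect on $\alpha^\partial$, and show that it ends at a surjective submersion.

\begin{proof}[Proof. Part 1]
Choose vector fields $v_k$ and functions $f_k$ on $N$, for $1\leq k\leq k_0$, such that the tensors $v_k\otimes df_k$ span $TN\otimes T^*N$ at every point. For example, embed $N$ in a Euclidean space, and take all pairs formed by the gradient of a coordinate and a coordinate. Along $\Sigma$ define
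\begin{gather}
n_k=\det g\cdot v_k(X)^\perp,\qquad
\theta_k=\langle\nabla_0^kX^\dag,n_k\rangle,\qquad
e_k=\langle\nabla_0^kE,n_k\rangle,\label{e:theta}\\
\tau=\langle X^\dag,\partial_0X\rangle,\qquad \chi=\sum_ke_k\theta_k\tau .\notag
\end{gather}
Using a fixed positive density on $\Sigma$, we give $n_k$ weight $0$ and $\chi$ weight $2$. Because of the factor $\det g$, the vector $n_k$ is polynomial in $dX$, so $\theta_k$ is defined on all of $\T$.

Consider $\F_{NG}\times\F^\partial$ with $\mathbf Q=Q+Q^\partial$, and put $\eta=\sum_k\theta_k\,df_k(Y)$. Let $\mathbb H$ be the vector field of degree $-1$ with
\[
\mathbb HJ=\eta,\qquad\mathbb H\sigma^\dag=\chi ,
\]
which annihilates all other bulk and boundary fields. Then $\mathbb W=[\mathbf Q,\mathbb H]$ commutes with $\mathbf Q$, and annihilates $\sigma$, $\xi$ and the bulk fields. From the formulas for $Q^\partial$,
\begin{equation}\label{e:W}
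\begin{aligned}
\mathbb WY&=-\sigma\eta^\sharp,\\
\mathbb WJ&=\textstyle\sum_k(Q\theta_k-L_\xi\theta_k)\,df_k(Y)+\sigma\,\mathsf M(Y)J,\\
\mathbb W\sigma^\dag&=Q\chi-L_\xi\chi+\langle J,\eta^\sharp\rangle,\\
\mathbb W\xi^\dag_i&=\langle\eta,\partial_iY\rangle-\chi\,\partial_i\sigma-\partial_i(\chi\sigma).
\end{aligned}
\end{equation}
The second line is written in a chart. The matrix $\mathsf M(Y)$ is linear in the $\theta_k$ and contains no derivative of $Y$.

Since $\sigma^2=0$, we have $\mathbb W(\sigma f(Y))=0$ for every function $f$. Hence $\mathbb W^2f(Y)=0$ and $\mathbb W^3J=0$, and then a power of $\mathbb W$ also annihilates $\sigma^\dag$ and $\xi^\dag$. So the flow $e^{s\mathbb W}$ is polynomial in $s$ and local. Define the $Q$-maps
\[
\Gamma_s=e^{s\mathbb W}\circ(\mathrm{id},\pi_0)\colon\F_{NG}\to\F_{NG}\times\F^\partial,\qquad
\pi=\mathrm{pr}_2\circ\Gamma_1 .\qedhere
\]
\end{proof}

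\begin{proof}[Proof. Part 2]
We have $L_{\mathbb H}\alpha^\partial=\int_\Sigma\langle\eta,\delta Y\rangle+\chi\,\delta\sigma$. Also $L_{\mathbf Q}\alpha^\partial=\delta\ell$, where
\[
\ell=S^\partial-\iota_{Q^\partial}\alpha^\partial=-\int_\Sigma\Big(\tfrac12\sigma(J^2+\varsigma\det\tilde q)+\xi^\dag_i\Delta^i\Big),
\qquad \mathbb H\ell=\int_\Sigma\sigma\langle J,\eta^\sharp\rangle .
\]
Therefore
\[
\frac{d}{ds}\Gamma_s^*\alpha^\partial
=\Gamma_s^*(L_{\mathbf Q}L_{\mathbb H}+L_{\mathbb H}L_{\mathbf Q})\alpha^\partial
=L_Q\,\Gamma_s^*L_{\mathbb H}\alpha^\partial-\delta\,\Gamma_s^*\mathbb H\ell .
\]
Put
\[
\gamma=\int_0^1\Gamma_s^*L_{\mathbb H}\alpha^\partial\,ds,\qquad
B=\iota_Q\gamma+\int_0^1\Gamma_s^*\mathbb H\ell\,ds .
\]
Integrating in $s$ gives $\pi^*\alpha^\partial=\check\alpha+\iota_Q\delta\gamma-\delta B$, which is \eqref{e:main}. Every term of $B$ contains $\sigma$ or $\xi$, and hence a ghost. The form $\Omega+\delta\gamma$ is weakly nondegenerate, as one sees by testing against variations supported in the interior.

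Write $\eta_0=\sum_k\theta_k\,df_k(X)$. By \eqref{e:W}, $\Gamma_s^*f_k(Y)=f_k(X)-s\sigma\langle df_k,\eta_0^\sharp\rangle$. So $\gamma=\gamma_1+\gamma_3$, with
\begin{equation}\label{e:gamma}
\gamma_1=\int_\Sigma\langle\eta_0,\delta X\rangle,\qquad
\gamma_3=\int_\Sigma\chi\,\delta\sigma-\frac12\sum_k\theta_k\,\delta\big(\sigma\langle df_k,\eta_0^\sharp\rangle\big),
\end{equation}
where $\sigma=\lambda\zeta^0$. The subscript is the polynomial degree in ghosts and antifields.
\end{proof}

\begin{proof}[Proof. Part 3]
Along $\Sigma$, consider the bundle map
\[
\mathsf A\colon(X^*T^*N)^{\oplus k_0}\to X^*T^*N,\qquad
\mathsf A(\varepsilon_1,\dots,\varepsilon_{k_0})=\sum_k\langle\varepsilon_k,n_k\rangle\,df_k .
\]
It depends only on the $1$-jet of $X$. The tensors $n_k\otimes df_k$ span the tensor product of the normal space of $X$ with $T^*N$. That normal space is nonzero, because $\dim N>p+1$. Hence the $df_k$ with $n_k\neq0$ span $T^*N$, and $\mathsf A$ is onto. An auxiliary Riemannian metric gives the smooth right inverse $\mathsf A^T(\mathsf A\mathsf A^T)^{-1}$. We now treat the three degrees of $\F^\partial$ separately.

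\emph{Degree $0$.} On the body $Q\theta_k=e_k$, so
\begin{equation}\label{e:body}
\pi(X)=\Big(X|_\Sigma,\ P+\sum_ke_k\,df_k\Big).
\end{equation}
For a solution this is the Cauchy data. Let $X_0=X|_\Sigma$ and $X_j=\nabla_0^{j-1}\partial_0X|_\Sigma$. By \eqref{e:E},
\[
\nabla_0^kE|_\Sigma=-\lambda^{-1}(X_{k+2}^\perp)^\flat+r_k(X_0,\dots,X_{k+1}),
\]
where $r_k$ is a differential operator on $\Sigma$. Put $\varepsilon_k=r_k-\lambda^{-1}X_{k+2}^\flat$. Since $n_k$ is normal, $e_k=\langle\varepsilon_k,n_k\rangle$. The substitution
\[
(X_0,\dots,X_{k_0+2})\longmapsto(X_0,X_1,X_2,\varepsilon_1,\dots,\varepsilon_{k_0})
\]
is triangular, so it has a local inverse. In these variables \eqref{e:body} is $(X_0,P+\mathsf A\varepsilon)$, where $P$ and $\mathsf A$ depend only on $X_0$ and $X_1$.

The map from $X$ to a finite normal jet is a submersion. Moreover, $X_2,\dots,X_{k_0+2}$ can be changed arbitrarily within $F_{NG}$, keeping $X_0$ and $X_1$ fixed. Indeed, a correction that is $O(x^2)$ becomes $C^1$-small when it is cut off close enough to $\Sigma$. So \eqref{e:body} is a surjective submersion onto $T^*\mathcal B$.

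\emph{Degree $1$.} The differential is $\zeta\mapsto(\lambda\zeta^0,\zeta^i+\lambda^i\zeta^0)$, which is an isomorphism on boundary values.

\emph{Degree $-1$.} On the body $Q\tau=\langle E,\partial_0X\rangle=0$, so the linear part of $Q\chi$ is $(\sum_ke_k^2)\tau$. Integrating \eqref{e:W}, the differential is
\[
\xi^\dag_i=\langle\eta_0,\partial_iX\rangle,\qquad
\sigma^\dag=\Big\langle P+\frac12\sum_ke_k\,df_k,\ \eta_0^\sharp\Big\rangle+\Big(\sum_ke_k^2\Big)\tau .
\]
This is a bundle map in $X^\dag,\nabla_0X^\dag,\dots,\nabla_0^{k_0}X^\dag$. At any point of $\Sigma$, the values of $\tau$ and of $\eta_0=\mathsf A(\nabla_0X^\dag,\dots,\nabla_0^{k_0}X^\dag)$ are arbitrary and independent. If all $e_k$ vanish at the point, the map is onto there, because $P^\sharp,\partial_1X,\dots,\partial_pX$ are linearly independent. Otherwise we use $\eta_0$ to prescribe $\xi^\dag$, and then $\tau$ to prescribe $\sigma^\dag$. So the bundle map is onto everywhere, and it has a smooth right inverse.
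\end{proof}

\begin{remark}\label{r:kernel}
The regularity condition used in \cite{MS} is that the kernel of the pre-boundary two-form be a subbundle, also away from the body. This holds here. The right inverses of Part 3 are differential operators on $\Sigma$ that depend locally on $X$. Extend them off the body, to an operator $\mathsf R_0$ with values in variations of finitely many normal jets. Then $T\pi\,\mathsf R_0=1+\mathsf n$, where the coefficients of $\mathsf n$ vanish on the body. By Lemma \ref{l:nil}, $\mathsf n$ is nilpotent. So $\mathsf R=\mathsf R_0(1+\mathsf n)^{-1}$ is a local right inverse everywhere, and $1-\mathsf R\,T\pi$ is a projector onto $\ker T\pi=\ker\pi^*\Omega^\partial$.
\end{remark}

\section{Boundary Terms and Darboux Coordinates}\label{s:darboux}
All automorphisms in this section are local, and change the fields only in the collar. Such an automorphism is \emph{$m$-flat} if it preserves the $m$-jets of all fields along $\Sigma$. We use a fixed density on $\Sigma$ to treat densities in the collar as functions.

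\begin{definition}
A boundary one-form $\gamma$ of degree $-1$ is \emph{absorbable} on $\T$ (or on $\F_{NG}$) if, for every $m$, that space has an $m$-flat automorphism $\Phi$ with $\Phi^*\Omega=\Omega+\delta\gamma$.
\end{definition}

\begin{theorem}\label{thm:darboux}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\gamma$ be a finite sum of terms $\int_\Sigma a\,\delta c$, where $a$ and $c$ are local functions, and $ac$ has degree $-1$ and is at least cubic in ghosts and antifields. Then $\gamma$ is absorbable on $\F_{NG}$.
\item[(b)] Let $\dim N\geq2$. Let $\eta$ be a finite sum $\sum_k\mathsf c_k\nabla_0^kX^\dag$, whose matrix coefficients $\mathsf c_k$ are local functions of $X$ defined on all jets. Then $\int_\Sigma\langle\eta,\delta X\rangle$ is absorbable on $\T$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:darboux}}
We first absorb a boundary term infinitesimally. The difficulty is that the flow of a differential operator need not be local. In the second part we deduce locality from nilpotency, which gives (a). In the last two parts we reduce (b) to flows of ordinary differential equations.

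\begin{proof}[Proof. Part 1]
Let $a$ and $c$ be local functions on the collar, of total degree $-1$, with $a=0$ for $x\geq1/2$. Given $l\geq1$, choose a polynomial $\mathsf p$ with $\mathsf p(-1)=1$ which vanishes at all other integers in $[-l,l]$. Put
\begin{equation}\label{e:F}
D=\mathsf p(x\partial_x)\,\partial_x,\qquad F=(-1)^{|a|}\int_Ma\,Dc .
\end{equation}
The operator $x\partial_x$ has eigenvalue $j$ on $x^j$. Its adjoint is $-1-x\partial_x$, with no boundary term. Hence $Dc=O(x^{l+1})$, and $\tilde a:=\mathsf p(-1-x\partial_x)a$ equals $a|_\Sigma+O(x^l)$. Moreover,
\[
\delta F=(-1)^{|a|}\int_M\delta a\,Dc-\int_M\partial_x\tilde a\,\delta c-\int_\Sigma a\,\delta c .
\]

Take $l$ much larger than $m$ and than the orders of $a$ and $c$. Then moving the derivatives off the variations in the first two integrals produces no boundary term, and the resulting coefficients are $O(x^{m+1})$. So the Hamiltonian vector field $V$ of $F$ annihilates $m$-jets along $\Sigma$, and
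\[
\iota_V\Omega=\delta F+\gamma,\qquad L_V\Omega=\delta\gamma,\qquad\text{where }\gamma=\int_\Sigma a\,\delta c .
\]
Suppose that the flow $\Phi_s$ of $V$ exists and is local. It is then $m$-flat. For $m$ at least the order of $\gamma$, we get $\frac d{ds}\Phi_s^*\Omega=\Phi_s^*\delta\gamma=\delta\gamma$. Thus $\gamma$ is absorbable whenever the functionals \eqref{e:F} have local flows.

We also need two closure properties.
\begin{itemize}
\item \emph{Sums.} A sum of absorbable forms is absorbable: compose sufficiently flat automorphisms.
\item \emph{Pullbacks.} Let $T$ be an automorphism such that $(T^{-1})^*\Omega=\Omega+\beta$, with $\beta$ a boundary form. If $\gamma$ is absorbable, so is $T^*\gamma$.
\end{itemize}
For the second, take $\Phi$ flat enough to preserve $\beta$. Then
\[
(T^{-1}\Phi T)^*\Omega=T^*(\Omega+\delta\gamma+\beta)=\Omega+\delta T^*\gamma .
\]
Since $T^{-1}$ has finite order, $T^{-1}\Phi T$ can be made as flat as we wish. The hypothesis on $T$ holds for local Hamiltonian flows, since $L_V\Omega$ is a boundary form for every local Hamiltonian vector field $V$.
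\end{proof}

\begin{proof}[Proof. Part 2]
We prove (a), for a single term. The jets allowed by the conditions defining $F_{NG}$ form an open subset of the jet bundle over $M$, and those over $\Sigma$ form a closed submanifold of it. So the coefficients of $a$ and $c$ extend smoothly, with support in $x<1/2$. The functional \eqref{e:F} is at least cubic in ghosts and antifields. Therefore $V$ raises the polynomial degree in these fields by at least one. By Lemma \ref{l:nil} the series $e^{sV}$ terminates, so the flow is local.
\end{proof}

\begin{proof}[Proof. Part 3]
We localise (b) in the target. The manifold $N$ has a locally finite cover by relatively compact charts, which splits into finitely many families of pairwise disjoint charts. Each step below can be performed simultaneously in all charts of one family, with operators of the same order. By a partition of unity it is therefore enough to absorb
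\[
\gamma_{\mu,k}=\int_\Sigma c\;\partial_x^kX^\dag_\mu\;\delta w .
\]
Here $w=X^\nu$ is a fixed coordinate of a chart, and $c=c(y,j^rX)$ vanishes unless $X(y)$ lies in a compact subset $C$ of the chart. After rescaling the coordinates, we may assume that the chart contains the closed $3$-neighbourhood of $C$. Let $\kappa(x,X)\in[0,1]$ be a cutoff, supported where $x<1/2$ and $X$ is in that neighbourhood. We take $\kappa=1$ where $x\leq1/4$ and $\mathrm{dist}(X,C)\leq2$.

Let $u$ be one of the coordinates, $u^\dag$ its antifield, and $\hat X$ the other coordinates. Consider a local function $f(x,y,u,j\hat X)$ in which $u$ appears only undifferentiated. Suppose it vanishes for $x\geq1/2$, and for $X$ outside a compact subset of the chart. Hamilton's equations for $\int_Mu^\dag f$ are
\[
\dot u=f,\qquad\dot{\hat X}=0,\qquad\dot u^\dag=-u^\dag\partial_uf,\qquad
\dot{\hat X}{}^\dag=-(f'_{\hat X})^*u^\dag ,
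\]
where $(f'_{\hat X})^*$ is the formal adjoint of the linearisation in $\hat X$. The first is a complete ordinary differential equation, with a finite jet of $\hat X$ as parameter. The third is then linear, and the fourth is solved by integration. So the flow is local. We call its time-one map the \emph{shear of $u$ by $f$}.

It suffices to absorb $\gamma_{\mu,0}$ for $\mu\neq\nu$. To see this, take any two indices $\mu\neq\mu'$ and any $k\geq0$. Choose a polynomial $\mathsf p_1$ which vanishes at $0,\dots,r$ and has $\mathsf p_1(-1-k)=-1$. Let $T$ be the shear of $X^\mu$ by
\[
\kappa\,\mathsf p_1(x\partial_x)(-\partial_x)^kX^{\mu'} .
\]
It preserves the $r$-jet of $X$ along $\Sigma$. Near the support of $c$, it adds $-\partial_x^k\mathsf p_1(-1-x\partial_x)X^\dag_\mu$ to $X^\dag_{\mu'}$, and on $\Sigma$ this equals $\partial_x^kX^\dag_\mu$. Thus
\[
T^*\gamma_{\mu',0}=\gamma_{\mu',0}+\gamma_{\mu,k}.
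\]
By the closure properties, $\gamma_{\mu,k}$ is absorbable if $\gamma_{\mu',0}$ is. This gives first $\gamma_{\nu,0}$, and then every $\gamma_{\mu,k}$.
\end{proof}

\begin{proof}[Proof. Part 4]
It remains to absorb $\gamma=\int_\Sigma c\,u^\dag\delta w$, where $u$ and $w$ are distinct coordinates. If $c$ contains no derivative of $u$, apply Part 1 to the functions $\kappa\,c\,u^\dag$ and $w$. The flow of \eqref{e:F} is then a shear, so $\gamma$ is absorbable. We reduce the general case to this one, by storing the derivatives of $u$ among the high normal derivatives of $w$.

Put $z=\partial_x^{r+1}w$. We use a periodic partition of unity in $z$, with two members. This makes $c$ depend on $z$ as well, and lets us assume that $c=0$ unless
\[
z\in z_*+\mathbb Z+[-\tfrac13,\tfrac13],
\]
where $z_*$ is $0$ or $\frac12$. Choose a smooth $1$-periodic function $\psi$ with $|\psi|\leq\frac12$, such that $\psi(t)=t-z_*$ for $|t-z_*|\leq\frac25$. Choose a polynomial $\mathsf p_2$ with $\mathsf p_2(j)=j!/(r+1+j)!$ for $0\leq j\leq r$, and let $A=x^{r+1}\mathsf p_2(x\partial_x)$. For every function $h$,
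\[
Ah=O(x^{r+1}),\qquad A^*h=O(x^{r+1}),\qquad\partial_x^{r+1}Ah=h+O(x^{r+1}).
\]

Let $T$ be the shear of $u$ by $-\kappa\psi(z)$, followed by the shear of $w$ by $\kappa Au$. Denote the new fields by a tilde. The map $T$ moves boundary values by at most $\frac12$; this is the reason for using a bounded $\psi$. So $\tilde c=(T^{-1})^*c$ vanishes where $\mathrm{dist}(\tilde X,C)>\frac12$. Near a boundary point with $\mathrm{dist}(\tilde X,C)<1$ the cutoff equals $1$ along both flows, and
\[
\tilde u=u-\psi(z),\qquad\tilde w=w+A\tilde u,\qquad
\tilde z=u+\big(z-\psi(z)\big)+O(x^{r+1}).
\]
On $\Sigma$ it follows that $\tilde u^\dag=u^\dag$, that $\tilde w$ and $w$ have the same $r$-jet, and that
\[
z=\tilde z-\tilde u,\qquad u=\tilde u+\psi(\tilde z-\tilde u).
\]
Near the support of $c$ the function $z-\psi(z)$ is locally constant. There we also have
\[
\partial_Iu=\partial_I\tilde z\quad\text{on }\Sigma,\qquad 1\leq|I|\leq r,
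\]
for all normal, tangential and mixed derivatives $\partial_I$.

These substitutions express $\tilde c$ without any derivative of $\tilde u$. Hence $\int_\Sigma\tilde c\,\tilde u^\dag\delta\tilde w$ is absorbable, and so is its pullback by $T$, which is $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}
\begin{proof}
We have $\dim N\geq2$, and the coefficients of $\eta_0$ are defined on all jets, as noted after \eqref{e:theta}. Apply Theorem \ref{thm:darboux} to the two forms in \eqref{e:gamma}. We obtain an automorphism $\Phi_1$ of $\T$ which absorbs $\gamma_1$, and an automorphism $\Phi_3$ of $\F_{NG}$ which absorbs $\gamma_3$ and is flat enough to preserve $\gamma_1$. Then $\Phi=\Phi_1\circ\Phi_3$ maps $\F_{NG}$ onto the open set $\F'=\Phi_1(\F_{NG})$, and $\Phi^*\Omega=\Omega+\delta\gamma$. Transporting \eqref{e:main} by $\Phi$ gives
\[
\iota_{\Phi_*Q}\,\Omega=\delta\,\Phi_*(S+B)+(\pi\circ\Phi^{-1})^*\alpha^\partial .\qedhere
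\]
\end{proof}

\section{Nambu--Goto and Polyakov Theories --- Obstructions}
A \emph{local boundary model} of a relaxed BV theory consists of a closed boundary two-form $\beta$, a boundary functional $B$, a local exact BFV theory, and a local $Q$-map $\pi$ to it, such that
\[
\iota_Q(\Omega+\beta)=\delta(S+B)+\pi^*\alpha^\partial .
\]
We do not ask that $\pi$ be a submersion. A local $1$-extension, in any local Darboux coordinates, gives such a model.

\begin{theorem}\label{thm:nogo}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p\geq1$ and $\dim N>p+1$. Consider any local relaxed BV theory with canonical form and body $F_{NG}$, whose action restricts to $S^{\rm cl}$ up to a boundary functional. It has no $1$-extension by a local map to a local BFV theory.
\item[(b)] If $N$ is a pseudo-Euclidean space, no local $Q$-submersion $\F_{NG}\to\F^\partial$ commutes with all isometries of $N$. If $\dim N=p+1$, there is no local $Q$-submersion $\F_{NG}\to\F^\partial$, whatever the metric.
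\item[(c)] Let $\dim N>p+1$, and replace $F_{NG}$ by any open set of maps with $g$ nondegenerate. Suppose that this set contains a map $X$ such that, near some $y_0\in\Sigma$, we have $E=0$ in $M$ and $\det q=0$ on $\Sigma$. Then Nambu--Goto theory has no local boundary model. For $p=1$ the same holds for BV Polyakov theory \cite[Section 5]{MS}, on any open set containing a configuration equal to $(X,[X^*G])$ near $y_0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:nogo}}
We first collect some identities, and then prove one statement in each part. Write $\check\omega=\delta\int_\Sigma\langle P,\delta X\rangle$ for the classical two-form. Let $\phi,\phi'$ be variations normal to $X$, with $\phi'|_\Sigma=0$. Then $\phi'$ does not change $g$ along $\Sigma$, so \eqref{e:E} gives, up to an overall sign,
\begin{equation}\label{e:pairing}
\check\omega(\phi',\phi)=\int_\Sigma\sg\,g^{00}\,G(\nabla_0\phi',\phi).
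\end{equation}

Let $\pi$ be a local $Q$-map from Nambu--Goto theory to a local BFV theory, whose fields of degree $0$ and $1$ we call $z$ and $c$. Let $R_z(c)$ be the part of $Q^\partial z$ linear in the fields of nonzero degree. Let $H(z)$ be the value on the body of $Q^\partial$ applied to the fields of degree $-1$. The lowest orders of $Q\pi^*=\pi^*Q^\partial$ say that, for every vector field $Z$ on $M$,
\begin{equation}\label{e:Qmap}
H(\pi(X))=O(E),\qquad T\pi(L_ZX)=R_{\pi(X)}\big(T\pi(Z)\big)+O(E).
\end{equation}
Here $O(E)$ is a local expression linear in the jets of $E$. On an open set $U\subset\Sigma$ where $H(z)=0$, the equation $(Q^\partial)^2=0$ gives
\begin{equation}\label{e:closure}
R'_z(a)[R_zc]-R'_z(c)[R_za]=R_z\big(C_z(c,a)\big).
\end{equation}
The prime on $R$ (and below on $H$) is the derivative in $z$, in a trivialisation, and $C_z$ is a bidifferential operator. Evaluating $L_{Q^\partial}\Omega^\partial=0$ on a pair $(a,w)$ of degrees $(1,0)$ gives
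\begin{equation}\label{e:skew}
\Omega^\partial(R_za,w)=0\qquad\text{if }\operatorname{supp}w\subset U\text{ and }H'_z[w]=0 .
\end{equation}

\begin{proof}[Proof. Part 1]
Suppose that a $1$-extension as in (a) exists. Since the BV form is canonical, $\pi^*\Omega^\partial=\check\omega$ on the body. As $\pi$ is a submersion, $\ker T\pi=\ker\check\omega$ there.

Let $Z$ be tangent to $\Sigma$. The form $\int_\Sigma\langle P,\delta X\rangle$ is diffeomorphism invariant, and vanishes on $L_ZX$ by \eqref{e:constraints}. So $L_ZX\in\ker\check\omega$. Hence $\pi(X\circ\varphi)=\pi(X)$ for every diffeomorphism $\varphi$ of $M$ isotopic to the identity.

Let $\phi$ be a variation with small support, and let $y\in\Sigma$. Since $p\geq1$, we can choose $\varphi$ with $\varphi(y)\notin\operatorname{supp}\phi$. By locality,
\[
T_X\pi(\phi)(y)=T_{X\circ\varphi}\pi(\phi\circ\varphi)(y)=0 .
\]
A partition of unity shows that $T\pi=0$ on the body. So $\check\omega=0$, which contradicts \eqref{e:pairing}.
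\end{proof}

\begin{proof}[Proof. Part 2]
Suppose that $\pi$ is an equivariant $Q$-submersion as in (b). After a $C^1$-small change, any $X\in F_{NG}$ maps a neighbourhood of some open set $U\subset\Sigma$ into a nondegenerate affine $(p+1)$-plane $\Lambda$. Let $\mathsf r$ be the reflection with fixed set $\Lambda$. Over $U$, the point $z=\pi(X)$ is fixed by $\mathsf r$. It also satisfies $H(z)=0$ there, because $E=0$ near $U$.

Let $w=(\delta Y,\delta J)$ be supported in $U$, with $\delta Y$ and $\delta J^\sharp$ parallel to $\Lambda$. Lift it to a variation $\phi$ of $X$. By locality and equivariance, $\frac12(\phi+\mathsf r\phi)$ is also a lift over $U$. Near $U$ this variation is parallel to $\Lambda$, so it has the form $L_ZX$ and solves the linearised equations. By \eqref{e:Qmap}, $w=R_z(a)$ on $U$ for some $a$, and $H'_z[w]=0$. By \eqref{e:skew}, any two such $w$ are $\Omega^\partial$-orthogonal. This is false for the canonical pairing of $\delta Y$ with $\delta J$.

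If $\dim N=p+1$, then $E=0$ identically and every variation has the form $L_ZX$. The same argument applies to all $w$, without any reflection.
\end{proof}

\begin{proof}[Proof. Part 3]
Suppose that a local boundary model exists in the situation of (c). Then
\begin{equation}\label{e:model}
\check\omega=\pi^*\Omega^\partial+L_Q\beta
\end{equation}
on the body, where $L_Q\beta$ is linear in the jets of $E$ and $\delta E$. We move the boundary by an amount $t$, and evaluate both sides on two linearised solutions. The left side will vanish to finite order in $t$, and the right side to infinite order. We work over a small neighbourhood $U$ of $y_0$ in $\Sigma$.

\emph{The two variations.} On $U$ we have $g^{00}=0$, so the vector field $g^{0i}\partial_i$ does not vanish. In a frame of the normal bundle, the linearised equation for normal variations is $\mathcal J\phi=0$, with $\mathcal J=g^{ab}\partial_a\partial_b$ plus terms of lower order. For some matrices $B_j$,
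\[
\mathcal J\big(x^j\phi_j(y)\big)=j\,x^{j-1}\big(2g^{0i}\partial_i+B_j\big)\phi_j+O(x^j).
\]
Fix $l$ larger than the order of $\pi$. Solving these transport equations successively and applying Borel's lemma, we obtain a normal variation
\[
\phi=x^l\phi_l+O(x^{l+1}),\qquad\phi_l(y_0)\neq0,\qquad\mathcal J\phi=O(x^\infty).
\]

Let $\varphi_t$, for $t\geq0$, be the flow of a vector field $Z$ that nowhere points outwards and equals $h(y)\partial_x$ near $U$, with $h>0$. Put $X^t=X\circ\varphi_t$ and $\phi^t=\phi\circ\varphi_t$. On $U$, the metric induced by $X^t$ satisfies
\[
g_t^{00}=t\,\big(h\,\partial_xg^{00}-2g^{0i}\partial_ih\big)+O(t^2).
\]
Choose $h$, and shrink $U$, so that the bracket is bounded away from zero. For small $t>0$, the linearised equation at $X^t$ determines each normal derivative of a normal variation from its Cauchy data, with a pole of finite order at $t=0$.

Choose a normal field $\psi$, supported in $U$, with $\int_Uh^lG(\psi,\phi_l)\neq0$; we transport it to $X^t$ using the frame. For $n$ large there is then a family $\phi'^t$ of normal variations of $X^t$, smooth up to $t=0$ and supported over $\operatorname{supp}\psi$, such that
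\[
\phi'^t|_\Sigma=0,\qquad\sqrt{\mathsf g_t}\,g_t^{00}\,\nabla_0\phi'^t|_\Sigma=t^n\psi ,
\]
and which solves the linearised equation along $\Sigma$ to the finite order occurring in \eqref{e:Qmap} and in $L_Q\beta$. By \eqref{e:pairing},
\begin{equation}\label{e:finite}
\check\omega(\phi'^t,\phi^t)=t^{n+l}\int_Uh^l\,G(\psi,\phi_l)+O(t^{n+l+1}).
\end{equation}

\emph{The right side of \eqref{e:model}.} Along $U$, the variation $\phi^t$ solves the linearised equation up to $O(t^\infty)$, with all derivatives. Hence $L_Q\beta(\phi'^t,\phi^t)=O(t^\infty)$.

Let $z=\pi(X^t)$ and $w=T\pi(\phi^t)$. By the choice of $l$, we have $w=0$ on $U$ at $t=0$. Equation \eqref{e:Qmap} and its derivative in the direction $\phi^t$ give, on $U$,
\[
H(z)=0,\qquad\dot z=R_z(c),\qquad\dot w=R'_z(c)[w]+R_z(\hat c)+O(t^\infty),
\]
for smooth families $c$ and $\hat c$. Solve $\dot a+C_z(c,a)=\hat c$, with $a|_{t=0}=0$, as a formal power series in $t$. By \eqref{e:closure}, the Taylor series $\varrho$ of $w-R_z(a)$ satisfies $\dot\varrho=R'_z(c)[\varrho]$ and vanishes at $t=0$. So $\varrho=0$.

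The vector $T\pi(\phi'^t)$ is supported in $U$, and by \eqref{e:Qmap} it is annihilated by $H'_z$. Applying \eqref{e:skew} to truncations of $a$, we get $\pi^*\Omega^\partial(\phi'^t,\phi^t)=O(t^\infty)$. Together with \eqref{e:model}, this contradicts \eqref{e:finite}.

For the Polyakov string, apply $X\mapsto(X,[X^*G])$ near $y_0$ to all the configurations and variations above. This map commutes with diffeomorphisms and solves the equation for the metric identically. Up to a constant factor, it pulls the other field equation back to $E$ and the classical boundary two-form back to $\check\omega$. The same contradiction follows.
\end{proof}

\section{Conclusions}
The obstruction found in \cite{MS} belongs to a choice of Darboux coordinates. In other local coordinates, Nambu--Goto theory of any dimension and positive codimension is a BV-BFV theory, whose boundary data are those of the usual constraints. For strings these are the boundary data of Polyakov theory, restricted to non-null immersed loops.

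There is a price. In the collar, the new Lagrangian has higher derivatives and depends on auxiliary choices, and by Theorem \ref{thm:nogo}(b) these choices cannot respect all isometries of a flat target. The projection of \cite{MS} for Polyakov theory does respect them. So the two string theories are distinguished by the covariance of their extension to this boundary theory, rather than by its existence. Our results are classical: we have not studied how a quantisation along the lines of \cite{CMR2} depends on the choices made.

\appendix
\section{Nilpotency}
\begin{lemma}\label{l:nil}
Let $V$ be a local vector field of degree $0$ on $\F_{NG}$ which raises the polynomial degree in ghosts and antifields by at least one. Then every local function $\phi$ satisfies $V^k\phi=0$ for large $k$, with a bound that depends only on $V$ and on the order and degree of $\phi$.

Likewise, let $\mathsf n$ be a matrix differential operator of degree $0$ on a graded bundle of finite rank over $\Sigma$. If its coefficients are local functions on $\F_{NG}$ which vanish on the body, then $\mathsf n$ is nilpotent.
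\end{lemma}

\begin{proof}
Let $r\geq1$ bound the orders of all the data. Give a jet coordinate $\partial_I\varphi$ the weight $\max(|I|-r,0)$. We work with polynomials in the jets of order greater than $r$, whose coefficients are local functions of order at most $r$. A total derivative raises the weight by at most $1$. So $V(\partial_I\varphi)=\partial_I(V\varphi)$ has weight at most $|I|$, and $V$ raises the weight by at most $r$.

It follows that every monomial of $V^k\phi$ has weight at most $kr$, and at least $k$ factors that are ghosts or antifields. Its degree is bounded independently of $k$. The same is true of the coefficients of $\mathsf n^k$.

Ghosts have degree $1$ and antifields have negative degree, so such a monomial has at least $k/2-C_1$ ghost factors. These are odd, so in a nonzero monomial they are distinct jet coordinates. Only finitely many ghost jets, say $C_2$, have weight less than $3r$. The weight of the monomial is therefore at least $3r(k/2-C_1-C_2)$, which exceeds $kr$ for large $k$.
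\end{proof}

\end{document}
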